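\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{A short proof of homogenization\\ for oscillating potentials on a perturbed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the corrector theorem of Goudey and Le Bris for the equation $-\Delta u^\eps+\eps^{-1}V(\cdot/\eps)u^\eps+\nu u^\eps=f$, where $V$ is carried by a bounded non-periodic perturbation of $\Z^d$, and of the homogenization theorems that follow from it. The proof uses a compactly supported modification of the Green function. It needs neither the logarithmic rate nor the summability condition that they impose on the correlations.
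\end{abstract}

\section{Introduction}

This note concerns the limit $\eps\to0$ in the Dirichlet problem
\begin{equation}\label{eq:pb}
-\Delta u^\eps+\frac1\eps V(\cdot/\eps)\,u^\eps+\nu u^\eps=f\ \text{ in }\Omega,\qquad u^\eps\in H^1_0(\Omega).
\end{equation}
Here $\Omega\subset\R^d$ is open and bounded, $d\ge2$, $f\in L^2(\Omega)$, $\nu\in\R$, and $V\in L^\infty(\R^d)$ satisfies
\begin{equation}\label{eq:neutral}
V(\cdot/\eps)\rightharpoonup0\quad\text{weakly-$\star$ in }L^\infty(\R^d).
\end{equation}

For periodic $V$ the answer is classical \cite[Chapter 1, Section 12]{BLP}. One takes a periodic solution of $\Delta w=V$, the corrector, and calls $\M$ the average of $|\nabla w|^2$. The limit problem is then
\begin{equation}\label{eq:hom}
-\Delta u^*+(\nu-\M)u^*=f\ \text{ in }\Omega,\qquad u^*\in H^1_0(\Omega).
\end{equation}
Higher-order expansions are given in \cite{CGG}, and a random version is treated in \cite{BZ}.

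Goudey and Le Bris \cite{GLB} extended this result to a class of deterministic non-periodic potentials. Their main theorem provides a corrector, and its difficult part is that $|\nabla w|^2$ still has an average. Theirs is the only proof we know of, and our aim is to give a simpler one. No result of \cite{GLB} is used.

\subsection{The perturbed lattice: setting and assumptions}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, $B_r=B_r(0)$ and $Q=(0,1)^d$. The summation indices $k,l,l'$ belong to $\Z^d$. The potentials under study are
\begin{equation}\label{eq:V}
V=g_{per}+\sum_{k}\varphi(\cdot-k-Z_k),
\end{equation}
where $g_{per}$ is bounded and $Q$-periodic, $\varphi$ is bounded with compact support, and $Z=(Z_k)$ is a bounded sequence in $\R^d$. In \cite{GLB}, $g_{per}$ is also H\"older continuous and $\varphi$ is smooth.

A bounded sequence $a=(a_k)$, or a bounded function $h$, is said to have the \emph{average} $\langle a\rangle$, or $\langle h\rangle$, if for every ball $B$
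\[
\lim_{\eps\to0}\frac{\eps^d}{|B|}\sum_{k\in B/\eps}a_k=\langle a\rangle,
\qquad\text{or}\qquad
\lim_{\eps\to0}\fint_{B/\eps}h=\langle h\rangle .
\]
Averages are linear, monotone and unchanged by a fixed shift. Since indicator functions of balls span a dense subspace of $L^1(\R^d)$, the second property means that $h(\cdot/\eps)\rightharpoonup\langle h\rangle$ weakly-$\star$ in $L^\infty(\R^d)$.

The assumptions of \cite{GLB}, with their original labels, are the following. Throughout, $G$ is the usual fundamental solution, with $\Delta G=\delta_0$.
\begin{itemize}
\item[(A1)] $Z$ has an average. We put $\overline Z_k=Z_k-\langle Z\rangle$.
\item[(A2.a)] Each sequence $k\mapsto(\overline Z_k)_i(\overline Z_{k+l})_j$ has an average $\mathcal C_{l,i,j}$.
\item[(A2.b)] There is $\delta(\eps)=o(\eps)$ such that, for every ball $B$ and all $i,j$,
\[
\sup_{|l|\le1/\delta(\eps)}\Big|\frac{\eps^d}{|B|}\sum_{k\in B/\eps}(\overline Z_k)_i(\overline Z_{k+l})_j-\mathcal C_{l,i,j}\Big|=o\big(|\ln\eps|^{-1}\big).
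\]
\item[(A2.c)] The sums $\sum_{|l|\le L}\mathcal C_{l,i,j}(\partial_i\partial_jG*\varphi)(\cdot-l)$ converge in $L^1_{loc}(\R^d)$ as $L\to\infty$.
\item[(A3)] For every $H\in C^0(\R^d\times\R^d)$ and every $l$, the sequence $k\mapsto H(Z_k,Z_{k+l})$ has an average.
\end{itemize}
We keep (A3), which contains (A1) and (A2.a). We drop (A2.c). Setting $c_l=\sum_i\mathcal C_{l,i,i}$, we replace (A2.b) by
\begin{equation}\label{B}\tag{B}
\lim_{L\to\infty}\ \sup_{|l|\le2L}\Big|\frac1{|B_L|}\sum_{k\in B_L}\overline Z_k\cdot\overline Z_{k+l}-c_l\Big|=0 .
\end{equation}
This follows from (A2.b) with $B=B_1$ and $\eps=1/L$, because $1/\delta(\eps)\ge2/\eps$ for small $\eps$.

\subsection{Main results}

The first statement is \cite[Theorem 1]{GLB}, with the same conclusions and weaker hypotheses.

\begin{theorem}[Corrector]\label{th:corr}
Assume \eqref{eq:neutral}, \eqref{eq:V}, {\rm(A3)} and \eqref{B}. There is a constant $\M\ge0$ with the following property. For all $R>0$ and $\eps>0$ one can find $W_{\eps,R}\in L^1_{loc}(\R^d)$ with
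\begin{equation}\label{eq:corr}
\Delta W_{\eps,R}=V\quad\text{in }B_{R/\eps},
\end{equation}
such that, for every $p\in[1,\infty)$, the family $((\nabla W_{\eps,R})(\cdot/\eps))_{\eps>0}$ is bounded in $L^p(B_R)^d$ and, as $\eps\to0$,
\begin{align}
(\nabla W_{\eps,R})(\cdot/\eps)&\rightharpoonup0&&\text{weakly in }L^p(B_R)^d,\label{eq:grad}\\
\eps W_{\eps,R}(\cdot/\eps)&\to0&&\text{in }L^\infty(B_R),\label{eq:sublin}\\
|\nabla W_{\eps,R}|^2(\cdot/\eps)&\rightharpoonup\M&&\text{weakly in }L^p(B_R).\label{eq:energy}
\end{align}
\end{theorem}

The second statement gives Theorems 2 and 3 of \cite{GLB}. Let $\mu_n$ and $\lambda_n^\eps$, $n\ge1$, be the Dirichlet eigenvalues in $\Omega$ of $-\Delta$ and of $-\Delta+\eps^{-1}V(\cdot/\eps)$, in increasing order and with multiplicity.

\begin{theorem}[Homogenization]\label{th:hom}
Under the same assumptions, $\lambda_n^\eps\to\mu_n-\M$ for every $n$. Suppose moreover that $\mu_n-\M+\nu\ne0$ for all $n$. Then \eqref{eq:pb} has a unique solution for small $\eps$, and $u^\eps\to u^*$ strongly in $L^2(\Omega)$ and weakly in $H^1(\Omega)$. If $\Omega\subset B_R$ and $W_{\eps,R}$ is any family as in Theorem~\ref{th:corr}, then
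\begin{equation}\label{eq:remainder}
u^\eps-u^*-\eps\,u^*\,W_{\eps,R}(\cdot/\eps)\to0\quad\text{in }H^1(\Omega).
\end{equation}
\end{theorem}

The proof in \cite{GLB} expands $V$ to second order in $Z$ and solves three corrector equations. The equation that is linear in $Z$ leads to lattice sums of the non-integrable kernel $D^2G$. These are handled by $BMO$ estimates, Hardy space duality and a truncation with logarithmic losses. The cross terms between the three correctors are then treated separately.

We never sum that kernel. We write $V=\Div F$ exactly, with $F$ bounded, and this gives everything in Theorem~\ref{th:corr} except \eqref{eq:energy}. For \eqref{eq:energy}, we subtract from $G$ its averages over balls of radius $L$. The difference has compact support, so the energy of the resulting approximate corrector is a \emph{finite} sum of averages supplied by (A3). One energy estimate compares the approximate corrector with the true one. We let $\eps\to0$ first and $L\to\infty$ afterwards, which is why no rate is needed.

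The ingredients have precedents. In dimension one, the field $F$ appears in \cite[Section 2.1]{GLB} as the derivative of the corrector. For planar Coulomb systems, Ge and Sandier attach a compactly supported field to each displaced point \cite[Proposition 2]{GS}. They also use the same compactly supported potentials as we do \cite[proof of Theorem 2]{GS}, a device that goes back to Newton's theorem and to Onsager \cite{On}. Approximating a corrector by a regularized one is standard in stochastic homogenization \cite{PV}. Theorem~\ref{th:hom} rests on a known exponential change of unknown; see \cite{BZ,HL}, and \cite{MZ,MO} for its use on quadratic forms.

Section~\ref{sec:prelim} gathers elementary facts on averages and constructs $F$. Theorem~\ref{th:corr} is proved in Section~\ref{sec:corr}, and Theorem~\ref{th:hom} in Section~\ref{sec:hom}.

\section{Preliminaries}\label{sec:prelim}

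The hypotheses of Theorem~\ref{th:corr} are in force from now on. Replacing $Z$ by $\overline Z$ and $\varphi$ by $\varphi(\cdot-\langle Z\rangle)$ preserves both $V$ and these hypotheses, so we assume that $\langle Z\rangle=0$. We set $m=\int_{\R^d}\varphi$.

\subsection{Some properties of averages}

\begin{lemma}\label{lem:count}
Let $h=\sum_kh_k(\cdot-k)$, where $|h_k|\le A\,1_{B_A}$ for some $A$ and all $k$. For every ball $B$ of radius $r\ge1$,
\[
\Big|\fint_Bh-\frac1{|B|}\sum_{k\in B}\int_{\R^d}h_k\Big|\le\frac{C(A,d)}r .
\]
In particular, if the sequence $(\int h_k)$ has an average, then $h$ has the same average.
\end{lemma}

\begin{proof}
An index $k$ contributes equally to the two terms unless $\operatorname{dist}(k,\partial B)\le A$. There are $O(r^{d-1})$ such indices, and each contributes $O(r^{-d})$.
\end{proof}

We call a scalar or vector function $h$ \emph{local} if $h=\sum_k\Phi_{Z_k}(\cdot-k)$, where the profile $z\mapsto\Phi_z$ is continuous from $\R^d$ to $L^2(\R^d)$ and $|\Phi_{Z_k}|\le A\,1_{B_A}$ for some $A$ and all $k$. The potential $V$ is local, with profile $1_Q\,g_{per}+\varphi(\cdot-z)$. If $h$ is local and $K\in L^1(\R^d)$ has compact support, then $K*h$ is local, with profile $K*\Phi_z$.

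\begin{lemma}\label{lem:local}
If $h$ is local, then $|h|^2$ has an average.
\end{lemma}

\begin{proof}
Expanding the square gives
\[
|h|^2=\sum_{|l|\le2A}\ \sum_kh_{k,l}(\cdot-k),\qquad h_{k,l}=\Phi_{Z_k}\cdot\Phi_{Z_{k+l}}(\cdot-l).
\]
We have $\int h_{k,l}=H_l(Z_k,Z_{k+l})$, where $H_l(z,z')=\int\Phi_z\cdot\Phi_{z'}(\cdot-l)$ is continuous. Apply (A3) and Lemma~\ref{lem:count} for each of the finitely many $l$.
\end{proof}

\begin{lemma}\label{lem:unif}
Let $K\in L^1(\R^d)$. If $(h_\eps)$ is bounded in $L^\infty(\R^d)$ and tends weakly-$\star$ to $0$, then $K*h_\eps\to0$ uniformly on bounded sets.
\end{lemma}

\begin{proof}
The functions $K*h_\eps$ tend to $0$ pointwise. They are equicontinuous, because translations are continuous in $L^1(\R^d)$.
\end{proof}

\subsection{Divergence form of $V$}

\begin{lemma}\label{lem:F}
There is a local, hence bounded, vector field $F$ such that $\Div F=V$, $\langle F\rangle=0$ and, uniformly over balls $B$ of radius $r\ge1$,
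\begin{equation}\label{eq:Fmean}
\fint_BF=-\frac m{|B|}\sum_{k\in B}Z_k+O(1/r).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:count} and \eqref{eq:neutral} give $\int_Qg_{per}+m=\langle V\rangle=0$. The equation
\[
\Delta w_{per}=g_{per}+\sum_k\varphi(\cdot-k)
\]
therefore has a periodic solution. Its gradient is bounded, since $w_{per}$ is locally the sum of a harmonic function and the Newtonian potential of a bounded function. In the sense of distributions,
\[
\varphi(\cdot-z)-\varphi=-\Div\Big(z\int_0^1\varphi(\cdot-tz)\,dt\Big).
\]
Hence $V$ is the divergence of
\[
F=\nabla w_{per}-\sum_kZ_k\int_0^1\varphi(\cdot-k-tZ_k)\,dt .
\]
This field is local, with profile $\Phi_z=1_Q\nabla w_{per}-z\int_0^1\varphi(\cdot-tz)\,dt$. As $\int\Phi_z=-mz$, Lemma~\ref{lem:count} yields \eqref{eq:Fmean} and $\langle F\rangle=-m\langle Z\rangle=0$.
\end{proof}

\section{Corrector equation}\label{sec:corr}

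\subsection{An approximate corrector}

For $L\ge1$, let $\rho_L=|B_L|^{-1}1_{B_L}$ and $G_L=G-\rho_L*G$. By the mean value property, $G_L(x)=0$ for $|x|>L$. Thus $G_L$ belongs to $W^{1,1}(\R^d)$, has compact support, and satisfies $\Delta G_L=\delta_0-\rho_L$. Define
\[
w_L=G_L*V,\qquad F_L=\rho_L*F .
\]
Then $w_L\in W^{1,\infty}(\R^d)$ and
\begin{equation}\label{eq:wL}
\Delta w_L=V-\Div F_L\quad\text{in }\R^d .
\end{equation}
The fields $\nabla w_L=\nabla G_L*V$ and $F_L$ are local. By Lemma~\ref{lem:local}, we may set
\[
\M_L=\langle|\nabla w_L|^2\rangle,\qquad\sigma_L=\langle|F_L|^2\rangle^{1/2}.
\]
The next proposition says that the error in \eqref{eq:wL} is small.

\begin{prop}\label{prop:sigma}
We have $\sigma_L\to0$ as $L\to\infty$.
\end{prop}

\begin{proof}
Let $S_L(k)=|B_L|^{-1}\sum_{l\in B_L}Z_{k+l}$. For $x\in k+Q$, the balls $B_L(x)$ and $B_L(k)$ differ by a set of measure $O(L^{d-1})$. So \eqref{eq:Fmean} gives, uniformly in $k$ and $x\in k+Q$,
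\begin{equation}\label{eq:FS}
F_L(x)=F_L(k)+O(1/L),\qquad F_L(k)=-mS_L(k)+O(1/L).
\end{equation}
The sequence $k\mapsto Z_{k+l'}\cdot Z_{k+l}$ has average $c_{l-l'}$. We square \eqref{eq:FS} and take averages, applying Lemma~\ref{lem:count} to the step function $\sum_k|S_L(k)|^21_{k+Q}$. This gives
\begin{equation}\label{eq:sigma}
\sigma_L^2=\frac{m^2}{|B_L|^2}\sum_{l,l'\in B_L}c_{l-l'}+O(1/L).
\end{equation}
By \eqref{B}, $c_{l-l'}=|B_L|^{-1}\sum_{k\in B_L}Z_k\cdot Z_{k-l'+l}+o(1)$, uniformly in $l,l'\in B_L$. Summing first over $l$ and using \eqref{eq:FS} again, we obtain
\[
\sigma_L^2=\frac{m^2}{|B_L|^2}\sum_{k,l'\in B_L}Z_k\cdot S_L(k-l')+o(1)\le C\sup_{B_{2L}}|F_L|+o(1).
\]
Finally, $F_L(Lx)=(\rho_1*F(L\,\cdot))(x)$. Since $\langle F\rangle=0$, Lemma~\ref{lem:unif} shows that this tends to $0$ uniformly for $x\in B_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:corr}}

The only result we need from harmonic analysis is the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}. It states that, if $1<p<\infty$ and $h\in L^p(B_R)$ is extended by zero, then $G*h\in W^{2,p}(B_R)$, $\Delta(G*h)=h$ and
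\begin{equation}\label{eq:CZ}
\|D^2(G*h)\|_{L^p(B_R)}\le C(d,p)\,\|h\|_{L^p(B_R)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:corr}]
\textbf{Step 1: Proof of \eqref{eq:corr}, \eqref{eq:grad} and \eqref{eq:sublin}.}
Fix $R>0$ and define
\begin{equation}\label{eq:defv}
v_\eps=\sum_{i=1}^d\partial_iG*\big(1_{B_R}F_i(\cdot/\eps)\big),\qquad W_{\eps,R}(y)=\eps^{-1}v_\eps(\eps y).
\end{equation}
These functions are continuous on $\R^d$. They satisfy $v_\eps=\eps W_{\eps,R}(\cdot/\eps)$ and $\nabla v_\eps=(\nabla W_{\eps,R})(\cdot/\eps)$. In $B_R$ we have
\[
\Delta v_\eps=\Div\big(F(\cdot/\eps)\big)=\eps^{-1}V(\cdot/\eps),
\]
which is \eqref{eq:corr}. Since $F$ is bounded, \eqref{eq:CZ} bounds $(\nabla v_\eps)_{\eps>0}$ in $L^p(B_R)$ for $1<p<\infty$, and hence also for $p=1$.

The values of $v_\eps$ on $B_R$ do not change if $\partial_iG$ is replaced by the integrable kernel $1_{B_{2R}}\partial_iG$. As $\langle F\rangle=0$, Lemma~\ref{lem:unif} gives \eqref{eq:sublin}. It follows that $\nabla v_\eps\to0$ in $\mathcal D'(B_R)$, and the $L^p$ bounds then give \eqref{eq:grad}.

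\medskip
\textbf{Step 2: Comparison with $w_L$.}
Fix $L\ge1$, and fix $\chi\in\mathcal D(B_R)$ with $\chi\ge0$ and $\int\chi=1$. The function $r_\eps=v_\eps-\eps w_L(\cdot/\eps)$ tends to $0$ uniformly on $B_R$, and its gradient is bounded in $L^2(B_R)$. By \eqref{eq:wL}, it solves $\Delta r_\eps=\Div(F_L(\cdot/\eps))$ in $B_R$. Testing with $\chi r_\eps$ gives
\[
\int\chi|\nabla r_\eps|^2=\int\chi\,F_L(\cdot/\eps)\cdot\nabla r_\eps+\int r_\eps\big(F_L(\cdot/\eps)-\nabla r_\eps\big)\cdot\nabla\chi .
\]
The last integral tends to $0$. Using $a\cdot b\le\frac12|a|^2+\frac12|b|^2$ in the preceding one, we get
\[
\limsup_{\eps\to0}\int\chi|\nabla r_\eps|^2\le\lim_{\eps\to0}\int\chi\,|F_L|^2(\cdot/\eps)=\sigma_L^2 .
\]
Moreover, $\int\chi\,|\nabla w_L|^2(\cdot/\eps)\to\M_L$. The triangle inequality in $L^2(\chi\,dx)$ therefore yields
\begin{equation}\label{eq:compare}
\limsup_{\eps\to0}\Big|\Big(\int\chi|\nabla v_\eps|^2\Big)^{1/2}-\M_L^{1/2}\Big|\le\sigma_L .
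\end{equation}

\textbf{Step 3: Proof of \eqref{eq:energy}.}
Applying \eqref{eq:compare} to two radii $L$ and $L'$ gives $|\M_L^{1/2}-\M_{L'}^{1/2}|\le\sigma_L+\sigma_{L'}$. By Proposition~\ref{prop:sigma}, the limit
\[
\M=\lim_{L\to\infty}\M_L
\]
exists. It depends neither on $R$ nor on $\chi$. Letting $L\to\infty$ in \eqref{eq:compare}, we find $\int\chi|\nabla v_\eps|^2\to\M$. The functions $\chi$ of Step~2 span $\mathcal D(B_R)$, so $|\nabla v_\eps|^2\to\M$ in $\mathcal D'(B_R)$. By Step~1, $|\nabla v_\eps|^2$ is bounded in every $L^p(B_R)$ with $p<\infty$, and \eqref{eq:energy} follows.
\end{proof}

The next two remarks are not needed for the proofs. They relate our construction to that of \cite{GLB}.

\begin{remark}
Steps 2 and 3 use only \eqref{eq:corr}, \eqref{eq:sublin} and the $L^2$ bound on the gradient. They apply in particular to the corrector of \cite{GLB}, so our constant $\M$ is the same as theirs.
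\end{remark}

\begin{remark}
As in \cite{GLB}, the dependence on $\eps$ can be confined to an affine function. Set
\[
K_r(x,y)=\nabla G(x-y)-1_{|y|>r}\big(\nabla G(-y)+D^2G(-y)x\big),\qquad
W_\eps(x)=\int_{\R^d}K_{1/\eps}(x,y)\cdot F(y)\,dy .
\]
For bounded $x$ we have $K_r(x,y)=O(|y|^{-d-1})$ at infinity, so $x\mapsto K_r(x,\cdot)$ is continuous into $L^1(\R^d)$. The difference $W_\eps-W_1$ is affine, and by scaling
\[
\eps W_\eps(x/\eps)=\int_{\R^d} K_1(x,y)\cdot F(y/\eps)\,dy .
\]
As in Lemma~\ref{lem:unif}, this family is locally bounded and tends to $0$ locally uniformly. It differs from the function $v_\eps$ of \eqref{eq:defv}, taken with radius $2R$, by a function harmonic in $B_{2R}$. The gradient of that difference is therefore bounded and tends to $0$, uniformly on $B_R$. So $W_\eps$ satisfies Theorem~\ref{th:corr} for all $R$ at once. With $W_{\eps,R}=W_\eps$, the convergence \eqref{eq:remainder} holds for every $R$, including the value $R=\operatorname{diam}\Omega$ used in \cite{GLB}.
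\end{remark}

\section{Homogenization results}\label{sec:hom}

Fix $R$ with $\Omega\subset B_R$ and any family $W_{\eps,R}$ as in Theorem~\ref{th:corr}, and write $v_\eps=\eps W_{\eps,R}(\cdot/\eps)$. Integrals are now over $\Omega$, and $\|\phi\|=\|\nabla\phi\|_{L^2(\Omega)}$ is the norm of $H^1_0(\Omega)$. The bilinear forms of \eqref{eq:pb} and \eqref{eq:hom} are
\[
a^\eps(\phi,\psi)=\int\nabla\phi\cdot\nabla\psi+\big(\eps^{-1}V(\cdot/\eps)+\nu\big)\phi\psi,\qquad
a^*(\phi,\psi)=\int\nabla\phi\cdot\nabla\psi+(\nu-\M)\phi\psi .
\]

\subsection{A change of unknown}

Let $p=d+1$ and define $q$ by $1/p+1/q=1/2$. Since $p>d$, the embedding $H^1_0(\Omega)\subset L^q(\Omega)$ is compact. By H\"older's inequality and the density of $\mathcal D(\Omega)$, multiplication by $h\in L^\infty(\Omega)\cap W^{1,p}(\Omega)$ maps $H^1_0(\Omega)$ to itself, with
\begin{equation}\label{eq:mult}
\|h\phi\|\le C\big(\|h\|_{L^\infty}+\|\nabla h\|_{L^p}\big)\|\phi\| .
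\end{equation}
In particular, $\phi\mapsto e^{\pm v_\eps}\phi$ are mutually inverse automorphisms of $H^1_0(\Omega)$, uniformly bounded for small $\eps$.

\begin{prop}\label{prop:forms}
There are numbers $\eta_\eps\to0$ such that, for all $\phi,\psi\in H^1_0(\Omega)$,
\[
\big|a^\eps(e^{v_\eps}\phi,e^{v_\eps}\psi)-a^*(\phi,\psi)\big|\le\eta_\eps\|\phi\|\,\|\psi\| .
\]
\end{prop}

\begin{proof}
By density we may take $\phi,\psi\in\mathcal D(\Omega)$. Testing $\Delta v_\eps=\eps^{-1}V(\cdot/\eps)$ with $e^{2v_\eps}\phi\psi$ gives
\[
\int\eps^{-1}V(\cdot/\eps)e^{2v_\eps}\phi\psi=-\int e^{2v_\eps}\big(2|\nabla v_\eps|^2\phi\psi+\nabla v_\eps\cdot\nabla(\phi\psi)\big).
\]
On the other hand,
\[
\nabla(e^{v_\eps}\phi)\cdot\nabla(e^{v_\eps}\psi)=e^{2v_\eps}\big(\nabla\phi\cdot\nabla\psi+\nabla v_\eps\cdot\nabla(\phi\psi)+|\nabla v_\eps|^2\phi\psi\big).
\]
The terms containing $\nabla(\phi\psi)$ cancel, so the difference to be estimated equals
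\[
\int(e^{2v_\eps}-1)\nabla\phi\cdot\nabla\psi+\int\theta_\eps\phi\psi,\qquad
\theta_\eps=e^{2v_\eps}\big(\nu-|\nabla v_\eps|^2\big)-(\nu-\M).
\]
By \eqref{eq:sublin}, the first integral tends to $0$ uniformly for $\|\phi\|,\|\psi\|\le1$. By \eqref{eq:sublin} and \eqref{eq:energy}, $\theta_\eps$ stays bounded and tends weakly to $0$ in $L^{p/2}(\Omega)$. Such convergence is uniform on compact subsets of the dual space $L^{q/2}(\Omega)$. By the compact embedding above, the products $\phi\psi$ with $\|\phi\|,\|\psi\|\le1$ lie in one such subset.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hom}}

\begin{proof}
The eigenvalues $\lambda^\eps_n$ do not involve $\nu$, so we first apply Proposition~\ref{prop:forms} with $\nu=\M$. Uniformly in $\phi\ne0$, it gives
\[
\frac{a^\eps(e^{v_\eps}\phi,e^{v_\eps}\phi)}{\int(e^{v_\eps}\phi)^2}=(1+o(1))\,\frac{\int|\nabla\phi|^2}{\int\phi^2}.
\]
Since $\phi\mapsto e^{v_\eps}\phi$ is an automorphism, the min-max principle yields $\lambda_n^\eps+\M=(1+o(1))\mu_n$.

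Now assume that $\mu_n-\M+\nu\ne0$ for all $n$. Let $A_\eps$ and $A$ be the operators from $H^1_0(\Omega)$ to $H^{-1}(\Omega)$ defined by the forms $a^\eps(e^{v_\eps}\cdot,e^{v_\eps}\cdot)$ and $a^*$. The operator $A$ is invertible by the Fredholm alternative, and $A_\eps\to A$ in norm by Proposition~\ref{prop:forms}. Hence $A_\eps$ is invertible for small $\eps$, and $A_\eps^{-1}\to A^{-1}$ in norm.

The function $u^\eps=e^{v_\eps}\phi^\eps$ solves \eqref{eq:pb} if and only if $A_\eps\phi^\eps=e^{v_\eps}f$. This proves existence and uniqueness. Since $e^{v_\eps}f\to f$ in $L^2(\Omega)$, we also get $\phi^\eps\to A^{-1}f=u^*$ in $H^1_0(\Omega)$. So $u^\eps$ is bounded in $H^1_0(\Omega)$ and tends to $u^*$ in $L^2(\Omega)$, hence also weakly in $H^1(\Omega)$. Finally,
\[
u^\eps-u^*-v_\eps u^*=e^{v_\eps}(\phi^\eps-u^*)+(e^{v_\eps}-1-v_\eps)u^* .
\]
The factor $e^{v_\eps}-1-v_\eps$ tends to $0$ uniformly, and its gradient $(e^{v_\eps}-1)\nabla v_\eps$ tends to $0$ in $L^p(\Omega)$. By \eqref{eq:mult}, both terms on the right tend to $0$ in $H^1_0(\Omega)$. This is \eqref{eq:remainder}.
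\end{proof}

Two comments on the scope of the argument close this note.

\medskip\noindent
\textbf{1) Slowly decaying defects.} Every sequence with $Z_k\to0$ at infinity satisfies (A3), with averages $H(0,0)$, and \eqref{B}, with $c_l=0$. The sequence $Z_k=(\ln(2+|k|))^{-1/4}e_1$ is of this kind, but it violates (A2.b) at $l=0$. Our hypotheses on $Z$ are thus strictly weaker than those of \cite{GLB}.

\medskip\noindent
\textbf{2) The role of \eqref{B}.} This assumption served only to show that the right-hand side of \eqref{eq:sigma} tends to $0$. Both theorems therefore hold without it if $\int\varphi=0$, or if $|B_L|^{-2}\sum_{l,l'\in B_L}c_{l-l'}\to0$. The latter condition is the analogue of the classical criterion for mean-square ergodicity of a stationary sequence. It holds whenever $c_l\to0$ as $|l|\to\infty$, however slowly.

\begin{thebibliography}{99}

\bibitem{BZ} G.~Bal and N.~Zhang, \emph{Homogenization of elliptic equations with large random potential}, arXiv:1311.6040.

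\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{CGG} \'E.~Canc\`es, L.~Garrigue and D.~Gontier, \emph{Second-order homogenization of periodic Schr\"odinger operators with highly oscillating potentials}, arXiv:2112.12008.

\bibitem{GS} Y.~Ge and E.~Sandier, \emph{On lattices with finite Coulombian interaction energy in the plane}, arXiv:1307.2621.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GLB} R.~Goudey and C.~Le~Bris, \emph{Linear elliptic homogenization for a class of highly oscillating non-periodic potentials}, SIAM J. Math. Anal. (2024); arXiv:2205.15600. Numbering refers to the arXiv version.

\bibitem{HL} M.~Hairer and C.~Labb\'e, \emph{A simple construction of the continuum parabolic Anderson model on $\R^2$}, Electron. Commun. Probab. 20 (2015).

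\bibitem{MZ} T.~Matsuda and W.~van~Zuijlen, \emph{Anderson Hamiltonians with singular potentials}, arXiv:2211.01199.

\bibitem{MO} A.~Mouzard and E.~M.~Ouhabaz, \emph{A simple construction of the Anderson operator via its quadratic form in dimensions two and three}, arXiv:2309.02821.

\bibitem{On} L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. 43 (1939), 189--196.

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Boundary value problems with rapidly oscillating random coefficients}, in Random Fields (Esztergom, 1979), North-Holland, 1981, 835--873.

\end{thebibliography}

\end{document}
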